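# Matching Bounds for the Lasso Homotopy Under Restricted Isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many steps the homotopy (LARS–Lasso) algorithm may need to recover a $K$-sparse vector under the restricted isometry property. For isometry constant $\delta_{2K}\le\delta\le0.7$, the worst-case number of steps is
$$\exp\big(\Theta(\log K+\delta^2K)\big),$$
with an upper bound that does not depend on the size of the matrix. A polynomial bound therefore holds exactly when $\delta=O(\sqrt{\log K/K})$, and no fixed isometry constant, however small, excludes exponentially many steps. The difficulty is not confined to specially designed matrices. With high probability, a wide Gaussian matrix with $m$ rows admits a signal with $O(m^{1/2+2\epsilon})$ nonzero entries on which the algorithm takes at least $2^{\lfloor m^\epsilon\rfloor}$ steps.

## I. Introduction

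The homotopy algorithm [1], also known as the Lasso version of least angle regression [2], is a standard exact method for $\ell_1$ minimization. Let
$$y=Ax,$$
where $A\in\mathbb R^{m\times n}$ and $x\in\mathbb R^n$ has at most $K$ nonzero entries. The algorithm follows the minimizer
$$x^\lambda=\arg\min_z\ \tfrac12\|y-Az\|_2^2+\lambda\|z\|_1\tag{1}$$
as $\lambda$ decreases to zero. The path is piecewise linear, and each step traverses one piece; see Table I. We write $N(A,x)$ for the number of steps, that is, the number of linear pieces on which $x^\lambda\ne0$. The minimizer is unique in all settings considered below.

**Table I. The homotopy algorithm**

| | |
|---|---|
| Input | $A$ and $y$. |
| Initialize | $z=0$, $c=A'y$, $\lambda=\Vert c\Vert_\infty$, $S=\{j:\lvert c_j\rvert=\lambda\}$. |
| While $\lambda>0$ | Set $d_S=(A_S'A_S)^{-1}\operatorname{sgn}(c_S)$, and $d=0$ off $S$. |
| | Move $(z,\lambda)$ along $(d,-1)$, keeping $c=A'(y-Az)$, until an entry of $z_S$ vanishes, some $j\notin S$ reaches $\lvert c_j\rvert=\lambda$, or $\lambda=0$. |
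| | Remove that index from $S$, or add it to $S$, respectively.$^a$ |
| Output | $z$. |

$^a$Ties are resolved so that $z$ continues to solve (1).

Because indices can leave $S$, the number of steps is hard to predict. Donoho and Tsaig [3] proved that $K$ steps suffice under a coherence condition, which for wide matrices limits $K$ to $O(\sqrt m)$. Their experiments with random matrices showed the same behavior for $K$ up to order $m/\log n$. In the other direction, Mairal and Yu [4] constructed paths with $(3^n+1)/2$ pieces, following a similar result for support vector machines [5]. Their matrices are severely ill conditioned. Li and Singer [6] proved a polynomial bound in a smoothed model.

These results leave open the usual setting of compressed sensing. The isometry constant $\delta_s$ of $A$ is the least $\delta$ such that
$$(1-\delta)\|v\|_2^2\le\|Av\|_2^2\le(1+\delta)\|v\|_2^2$$
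for every $s$-sparse $v$ [7]. This inequality is the restricted isometry property (RIP). When $\delta_{2K}<1/\sqrt2$, the path ends at $x$ [8]. Does the RIP also force it to arrive in $O(K)$ steps, or at least in polynomially many? To our knowledge this question has been open. The next two theorems answer it.

**Theorem 1.** *Let $x$ be $K$-sparse. If $\delta_{K+1}<1/\sqrt{K+1}$, then $N(A,x)\le K$. If $\delta_{2K}\le\delta\le0.7$, then*
$$N(A,x)\le K\exp(C\delta^2K),\tag{2}$$
*where $C$ is an absolute constant.*

The first condition is the one obtained by Wen, Wang and Zhang [9] for orthogonal least squares (OLS), and by Mo [10] for orthogonal matching pursuit. The main content of the theorem is (2), whose exponent has the correct order.

**Theorem 2.** *Let $0<\delta<1$, and let $K$ and $r$ be integers with*
$$1\le r<\frac{\delta^2K}{1+\delta+\delta^2}.\tag{3}$$
*There are a matrix $B\in\mathbb R^{K\times K}$ with unit-norm columns and $\|B'B-I\|<\delta$, and a vector $x\in\mathbb R^K$, such that $N(B,x)\ge2^r$.*

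Replacing $B$ by $\operatorname{diag}(B,\tilde A)$ and padding $x$ with zeros does not change the path. Taking for $\tilde A$ any wide RIP matrix thus gives underdetermined examples. Also, $A=I$ requires $K$ steps when $x$ has $K$ distinct nonzero magnitudes. Let $N^*(K,\delta)$ be the largest number of steps over all $K$-sparse signals and all matrices with $\delta_{2K}\le\delta$. For $0<\delta\le0.7$ we obtain
$$\max\{K,\,2^{\delta^2K/3-1}\}\le N^*(K,\delta)\le K\exp(C\delta^2K).$$

One might hope that random matrices avoid such examples. For guarantees that are uniform over signals, they do not.

**Theorem 3.** *Fix $0<\epsilon\le1/8$. Let $A$ have independent standard Gaussian entries, with $m^{1+6\epsilon}\le n\le\exp(m^{1/5})$. With probability tending to one as $m\to\infty$, there is a vector $x$ with at most $3m^{1/2+2\epsilon}$ nonzero entries such that*
$$N(A,x)\ge2^{\lfloor m^\epsilon\rfloor}.$$

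Uniqueness in (1) holds almost surely here [11]. For $K\le c\sqrt{m/\log n}$, Theorem 1 and the Gaussian RIP estimate [12] give at most $K$ steps for every signal. Hence, when $n$ is a fixed power of $m$ greater than one, uniform polynomial complexity ends at sparsity $m^{1/2+o(1)}$.

Section II collects the tools, Section III proves the theorems, and Section IV discusses their scope. The lemmas are proved in the appendices.

## II. Preliminaries

Write $T=\operatorname{supp}(x)$, $G=A'A$ and $E=G-I$, where the prime denotes transposition. Unmarked norms are Euclidean for vectors and spectral for matrices. For a matrix $\Phi$ of full column rank, put $\Phi^\dagger=(\Phi'\Phi)^{-1}\Phi'$, $P_\Phi=\Phi\Phi^\dagger$ and $P_\Phi^\perp=I-P_\Phi$. The all-ones vector is $\mathbf 1$. Signs, absolute values, and the decomposition $p=p_+-p_-$ into nonnegative parts are taken entrywise.

### A. Observations

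Let $c^\lambda=G(x-x^\lambda)$ and $\sigma^\lambda=\operatorname{sgn}(x^\lambda)$. Optimality in (1) is equivalent to
$$|c_j^\lambda|\le\lambda\ \text{ for all }j,\qquad c_j^\lambda=\lambda\sigma_j^\lambda\ \text{ if }x_j^\lambda\ne0.\tag{4}$$
We use the following standard consequences [4], [11]. All minimizers have the same vector $c^\lambda$. When the minimizer is unique, the path is continuous, and different linear pieces have different sign vectors. On a piece with sign vector $\sigma$ and support $S$, the direction $d=-\,\mathrm dx^\lambda/\mathrm d\lambda$ is supported on $S$ and satisfies $(Gd)_S=\sigma_S$.

For $\lambda>\mu$, call an index $j$ *lost between $\lambda$ and $\mu$* if $\sigma^\lambda_j\neq0$ and $\sigma_j^\mu\ne\sigma_j^\lambda$. Define the secant
$$v=\frac{x^\mu-x^\lambda}{\lambda-\mu},\qquad g=Gv=\frac{c^\lambda-c^\mu}{\lambda-\mu}.\tag{5}$$

**Proposition 1.** *If $j$ is lost, then $g_jv_j\le0$ and $|g_j|\ge1$. If $g_jv_j>0$, then $|g_j|\le1$.*

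*Proof.* If $x_j^\lambda>0\ge x_j^\mu$, then $v_j<0$, and (4) gives $g_j\ge1$. If $v_j>0$, then $x_j^\mu>0$ or $x_j^\lambda<0$. By (4), these cases give $g_j\le1$ and $g_j\le-1$, respectively. The opposite signs are symmetric. ∎

### B. Lemmas

The first lemma limits the correlation that can point against a sparse vector. Throughout,
$$\gamma=\frac{\delta^2}{1-\delta^2}.$$

**Lemma 1.** *Let $\delta_s\le\delta<1$. Let $v$ be supported on a set $U$ with $|U|\le s$, and put $g=Gv$. Then*
$$\sum_{j\in U:\ g_jv_j\le0}g_j^2\ \le\ \gamma\sum_{j\in U:\ g_jv_j>0}g_j^2.$$

*Proof.* See Appendix A. ∎

The second lemma gives a nearly diagonal system whose solution visits every orthant as one parameter varies. Let $r\ge1$ and $0<\eta\le1/16$. Let $L\in\mathbb R^{r\times r}$ have entries $L_{ij}=\eta$ for $|i-j|=1$ and zero otherwise. Let $b_1=0$ and $b_i=2(\eta/4)^{i-1}$ for $2\le i\le r$. Set
$$H_0=(I-L)^{-1}(I+L),\qquad f=(I-L)^{-1}b,\qquad h_0=(I-L)^{-1}e_1.$$
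The matrix $H_0$ is symmetric, and $\|H_0-I\|\le4\eta/(1-2\eta)\le2/7$.

**Lemma 2.** *Suppose that*
$$\|H-H_0\|\le(\eta/4)^r,\qquad\|h-h_0\|\le(\eta/4)^r.\tag{6}$$
*For every $\zeta\in\{\pm1\}^r$ there are $\tau\in(-1,1)$ and $p\in\mathbb R^r$ with $\operatorname{sgn}(p)=\zeta$, $\|p\|\le2$ and*
$$Hp_+-p_-=f+\tau h.\tag{7}$$

*Proof.* See Appendix B. ∎

The last two lemmas are needed only for Theorem 3. In them $m\to\infty$, and
$$r=\lfloor m^\epsilon\rfloor,\qquad k=\lceil r^2\sqrt m\rceil,\qquad q=rk,\qquad M=m-k.\tag{8}$$
Since $\epsilon\le1/8$, we have $k=O(m^{3/4})$, $k/M=o(1/r)$ and $r^2\log m=o(\sqrt m)$.

**Lemma 3.** *Let $Q\in\mathbb R^{M\times r}$ have orthonormal columns, and let $\Theta_*$ be symmetric with $\|\Theta_*-I\|\le1/(2r)$. Draw $k$ groups, each of $q$ independent standard Gaussian vectors in $\mathbb R^M$. A selection $S$ takes one vector from each group. Let $P_S$ project onto their span, and call $S$ good if*
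$$\Theta_S=\frac Mk\,Q'P_SQ\quad\text{satisfies}\quad\|\Theta_S-\Theta_*\|\le m^{-3r}.$$
*The number $\mathcal N$ of good selections has positive mean, and $\operatorname{Var}\mathcal N=O(1/r)\,(\mathbb E\mathcal N)^2$.*

*Proof.* See Appendix C. ∎

**Lemma 4.** *Let $Z\in\mathbb R^{k\times r}$ be standard Gaussian, and let $t\in\mathbb R^r$ be fixed with $\|t\|=O(\sqrt{rm})$. With probability $1-o(1)$, some $\sigma\in\{\pm1\}^k$ satisfies $\|Z'\sigma-t\|\le m^{-3r}$.*

*Proof.* See Appendix D. ∎

## III. Main Analysis

### A. Connection to Existing Analyses

The central tool of [9] is a correlation inequality with a free real parameter, developed from the argument of [10]. At the first iteration it reads as follows: if $\delta_{K+1}<1/\sqrt{\alpha+1}$ and $x\neq0$, then
$$\|y\|^2>\sqrt\alpha\,\|x\|\,|\langle A_j,y\rangle|\qquad(j\notin T).$$
Since $\|y\|^2\le\|x\|\,\|A_T'y\|$, the squared correlation of one wrong column is at most $1/\alpha$ times the total over the correct columns. In [9], $\alpha$ is tuned to absorb the normalization in the OLS rule.

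Lemma 1 is this comparison with $\alpha=1/\gamma$, extended to many indices at once and to indices inside the support. We apply it to the secants (5), where it bounds the proportion of indices that move backward. The path is then monotone up to $O(\delta^2K)$ exceptions, which leads to (2). A bound on the size of the Lasso support, as in Proposition 2(i) below, is a known type of result; see Zhang and Huang [13]. Used alone, it gives a count that grows with $n$.

The lower bounds show that the exceptional indices can run through all their configurations. Exponential examples for linear complementarity problems such as (7) go back to Murty [14] and Fathi [15], and the proof of Lemma 2 is the familiar backward iteration for maps of tent type. The point here is that the matrix can be arbitrarily close to the identity. The remaining columns are then used to cancel the effect of the decreasing penalty on these indices.

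### B. Proof of Theorem 1

**Proposition 2.** *Suppose $\delta_s\le\delta<1$ and $\gamma K<s-K$. Then (1) has a unique minimizer for every $\lambda>0$, and the following hold.*

*(i) If $0<\kappa\le1$ and $\gamma K/\kappa^2<s-K$, then at most $\gamma K/\kappa^2$ indices $j\notin T$ have $|c_j^\lambda|\ge\kappa\lambda$.*

*(ii) If $U=\operatorname{supp}(x^\lambda)\cup\operatorname{supp}(x^\mu)$ has at most $s$ elements, then at most $\gamma|U|$ indices are lost between $\lambda$ and $\mu$.*

*Proof.* Let $z$ minimize the objective in (1) among vectors with at most $s-K$ nonzero entries outside $T$. Put $F=\operatorname{supp}(z)\setminus T$. The conditions (4) hold for $z$ on $T\cup F$. Set
$$u=(x-z)/\lambda,\qquad g=Gu,\qquad F_\kappa=\{j\notin T:|g_j|\ge\kappa\}.$$
Take any $J$ with $F\subseteq J\subseteq F_\kappa$ and $|J|\le s-K$. We have $g_ju_j\le0$ on $J$ and $|g_j|\le1$ on $T$. Lemma 1 on $T\cup J$ gives
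$$|J|\le\gamma K/\kappa^2<s-K.$$
Thus no such $J$ has $s-K$ elements, and so $|F_\kappa|\le\gamma K/\kappa^2$.

Taking $\kappa=1$ shows that $|F|<s-K$. Hence $z$ is also optimal on $T\cup F\cup\{j\}$ for every $j$, so it satisfies all of (4) and is a global minimizer. Every minimizer is supported on $T\cup F_1$, where $A$ is injective. This proves uniqueness and (i).

Part (ii) follows by applying Lemma 1 to (5) and using Proposition 1. ∎

Suppose first that $\delta_{K+1}\le\delta<1/\sqrt{K+1}$. Then $\gamma K<1$. By Proposition 2 with $s=K+1$, the support stays inside $T$ and no index is ever lost. Hence $N\le K$.

To prove (2), we may therefore assume $\gamma K\ge1$. Put $\rho=\delta^2K$. Since $\delta\le0.7$,
$$\rho\ge\tfrac12,\qquad\gamma\le2\delta^2,\qquad\gamma<0.99^2.$$
Proposition 2 applies with $s=2K$. Between any two parameters,
$$\text{at most }8\rho\text{ indices are lost.}\tag{9}$$
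Indeed, if $\gamma\le1/2$, two supports together have at most $K+2\gamma K\le2K$ elements, and (ii) applies. If $\gamma>1/2$, an entire support has at most $2K\le8\rho$ elements.

*Step 1: dividing the path.* Let $u^\lambda=(x-x^\lambda)/\lambda$ and $g^\lambda=Gu^\lambda=c^\lambda/\lambda$. The vector $u^\lambda$ is $2K$-sparse and $\|g^\lambda\|_\infty\le1$. Hence
$$\|u^\lambda\|\le\frac{\sqrt{2K}}{1-\delta}\le5\sqrt K,\qquad\|u^\lambda\|_\infty\le1+\delta\|u^\lambda\|\le R:=1+5\sqrt\rho.$$
Let $\xi^\lambda$ be $x/\lambda$ with its entries clipped to $[-R,R]$. Let $\nu(\lambda)$ be the largest support size attained at parameters at least $\lambda$. Both integers
$$\lfloor40000\,\|\xi^\lambda\|_1\rfloor\quad\text{and}\quad\nu(\lambda)$$
are nondecreasing as $\lambda$ decreases. Call a maximal interval on which both are constant an *epoch*. There are $O(KR)$ epochs.

Fix an epoch. Choose $\lambda_0\ge\lambda_1$ in it so that all its sign vectors occur on $[\lambda_1,\lambda_0]$. Denote the sign vectors at these endpoints by $\sigma^0$ and $\sigma^1$.

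*Step 2: an epoch uses at most $2K$ columns.* By (4), $g^\lambda$ is a subgradient of the $\ell_1$ norm at $x/\lambda-u^\lambda$. Since $\|u^\lambda\|_\infty\le R$, it is also a subgradient at $\xi^\lambda-u^\lambda$. For $\lambda,\mu$ in the epoch, monotonicity of the subdifferential gives
$$\|A(u^\lambda-u^\mu)\|^2=\langle g^\lambda-g^\mu,u^\lambda-u^\mu\rangle\le\langle g^\lambda-g^\mu,\xi^\lambda-\xi^\mu\rangle\le\frac{2}{40000}.$$
Here we used $\|\xi^\lambda-\xi^\mu\|_1=\big|\|\xi^\lambda\|_1-\|\xi^\mu\|_1\big|$. The columns of $A$ have norm at most $\sqrt2$, so $\|g^\lambda-g^\mu\|_\infty\le0.01$. Every support in the epoch is therefore contained in
$$U=T\cup\{j:|g_j^{\lambda_0}|\ge0.99\}.$$
Proposition 2(i) gives $|U|\le2K$. In particular, $\|(Ew)_U\|\le\delta\|w\|$ whenever $w$ is supported on $U$.

*Step 3: all secants in an epoch are close to $\sigma^0$.* By (9), the support sizes in the epoch lie in $[\nu-8\rho,\nu]$. Between two of its parameters, at most $8\rho$ indices are lost, and consequently at most $16\rho$ zero entries become nonzero. Thus any two sign vectors of the epoch differ in at most $24\rho$ places.

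On a piece with sign vector $\sigma$, support $S$ and direction $d$, we have $\|d\|\le5\sqrt K$ and $\|d-\sigma\|=\|(Ed)_S\|\le5\sqrt\rho$. Also $\|\sigma-\sigma^0\|\le2\sqrt{24\rho}\le10\sqrt\rho$. A secant $v$ within $[\lambda_1,\lambda_0]$ is an average of such directions, so
$$\|v-\sigma^0\|\le15\sqrt\rho.\tag{10}$$

*Step 4: counting.* Define
$$J=\{j\in U:\ |(E\sigma^0)_j|\ge\tfrac12\ \text{ or }\ \sigma_j^0\ne\sigma_j^1\}.$$
Then $|J|\le8\rho+24\rho=32\rho$.

Fix $\lambda\in(\lambda_1,\lambda_0)$, and suppose that $j\in U\setminus J$ has $\sigma_j^\lambda\ne\sigma_j^0$. If $\sigma_j^0\ne0$, then $j$ is lost between $\lambda_0$ and $\lambda$. Otherwise $\sigma_j^1=0$, and $j$ is lost between $\lambda$ and $\lambda_1$. For the corresponding secant $v$, Proposition 1 gives $|(Ev)_j|=|g_j-v_j|\ge1$. Hence
$$|(E(v-\sigma^0))_j|\ge\tfrac12.$$
By (10), each of the two secants has at most $900\delta^2\rho$ such indices in $U$.

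It follows that, outside $J$, the vector $\sigma^\lambda$ differs from $\sigma^0$ in at most $\ell=1800\delta^2\rho$ places. The number of sign vectors in the epoch is at most
$$3^{32\rho}\sum_{i\le\ell}\binom{2K}i2^i\le3^{32\rho}\,\delta^{-2\ell}(1+2\delta^2)^{2K}=e^{O(\rho)},$$
because $\delta^2\log(1/\delta^2)\le1$. Multiplying by the $O(K(1+\sqrt\rho))$ epochs and using $\rho\ge1/2$ proves (2). ∎

### C. Proof of Theorem 2

We first give a criterion that serves for both lower bounds.

**Proposition 3.** *Let $B=[\Phi\ \ W]$ consist of linearly independent columns of $A$, with $r$ columns in $W$. Let $\sigma$ have entries $\pm1$, and let $D$ be diagonal with entries in $(0,1]$. Suppose that*
$$H=D^{-1}W'P_\Phi^\perp WD^{-1},\qquad h=\eta^{-1}D^{-1}\big((\Phi^\dagger W)'\sigma-\mathbf 1\big)$$
*satisfy (6). Suppose also that every other column $a$ of $A$ satisfies*
$$|\langle B^\dagger a,(\sigma;\mathbf 1)\rangle|+2\eta\|B^\dagger a\|<1.\tag{11}$$
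*Then $N(A,x)\ge2^r$ for some $x$ supported on the columns of $B$.*

*Proof.* Give $x$ the blocks
$$x_\Phi=\Lambda\sigma,\qquad x_W=\eta D^{-1}H^{-1}(f-2h),$$
where $\Lambda>0$ is chosen below. For $\zeta\in\{\pm1\}^r$, take $\tau$ and $p$ from Lemma 2, and put $\lambda=2+\tau>1$. Define $z$ to be zero off $B$, with
$$z_W=\eta D^{-1}p_+,\qquad z_\Phi=x_\Phi+\Phi^\dagger W(x_W-z_W)-\lambda(\Phi'\Phi)^{-1}\sigma.$$
Choose $\Lambda$ so large that $\operatorname{sgn}(z_\Phi)=\sigma$ for all $2^r$ choices of $\zeta$. The residual is
$$w=A(x-z)=\lambda\Phi(\Phi'\Phi)^{-1}\sigma+P_\Phi^\perp W(x_W-z_W).$$
Thus $\Phi'w=\lambda\sigma$, and by (7),
$$W'w=\lambda\mathbf 1+\eta D(\lambda h+f-2h-Hp_+)=\lambda\mathbf 1-\eta Dp_-.$$
Note that $\|\eta Dp_-\|\le2\eta<1$. Where $\zeta_i=1$, the coefficient in $z_W$ is positive and the correlation equals $\lambda$. Where $\zeta_i=-1$, the coefficient is zero and the correlation lies in $(0,\lambda)$. For any other column, $a'w=\langle B^\dagger a,B'w\rangle$ has magnitude less than $\lambda$ by (11).

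So $z$ satisfies (4), with strict inequality off its support. It is the unique minimizer, and its sign vector persists on an open interval around $\lambda$. Different $\zeta$ give different supports, and hence different pieces. ∎

To prove Theorem 2, let $k=K-r$. Condition (3) says that
$$\frac rk<\frac{\delta^2}{1+\delta},\tag{12}$$
and in particular $k\ge2$. Consider
$$B=\begin{bmatrix}I_k&k^{-1}\mathbf 1\beta'\\0&H_0^{1/2}D\end{bmatrix},\qquad\beta=\mathbf 1+\eta Dh_0,$$
where $D_{ii}$ is the positive root of
$$\frac{(1+\eta D_{ii}(h_0)_i)^2}{k}+D_{ii}^2(H_0)_{ii}=1.$$
All columns have unit norm. As $\eta\to0$, we have $H_0\to I$ and $D\to\sqrt{1-1/k}\,I$. Hence $B'B-I$ tends to
$$\frac1k\begin{bmatrix}0&\mathbf 1\mathbf 1'\\\mathbf 1\mathbf 1'&\mathbf 1\mathbf 1'-I\end{bmatrix}.$$
This matrix is entrywise nonnegative, so dropping the term $-I$ can only increase its norm. The resulting norm is the positive root of $\theta^2=(r/k)(1+\theta)$, which is less than $\delta$ by (12).

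For small $\eta$ we therefore have $\|B'B-I\|<\delta$ and $D_{ii}\le1$. Apply Proposition 3 with $\Phi$ the first $k$ columns and $\sigma=\mathbf 1$. Here $H=H_0$ and $h=h_0$ exactly, so $N(B,x)\ge2^r$ for some $x$. ∎

### D. Proof of Theorem 3

Use the parameters (8), and put $\eta=1/m$. Reserve $r$ columns $W$, then $k$ columns $\Phi_1$, and then $k$ groups of $q$ candidate columns. This uses $O(r^5m)=o(n)$ columns. We will select a matrix $\Phi_2$ from the candidates and set $\Phi=[\Phi_1\ \Phi_2]$. The selection will adjust $H$, and the signs will adjust $h$.

Let $V$ and $V_\perp$ be orthonormal bases of the range of $\Phi_1$ and of its orthogonal complement. In these bases, the coordinates of all other columns are standard Gaussian and independent of $\Phi_1$. A tilde denotes the $V_\perp$-coordinates. By the Gaussian RIP estimate [12], with probability $1-o(1)$,
$$\text{any }2k+r\text{ reserved columns have singular values in }[\sqrt m/2,\,2\sqrt m].\tag{13}$$

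*Step 1: selecting the columns.* Put $\Psi=\tilde W'\tilde W$. With probability $1-o(1)$, we have $\|\Psi/M-I\|=O(\sqrt{r/m})$. Condition on such a $\tilde W$, and set
$$Q=\tilde W\Psi^{-1/2},\qquad\Theta_*=\frac Mk\big(I-(M-k)\Psi^{-1/2}H_0\Psi^{-1/2}\big).$$
Then $\|\Theta_*-I\|=O(\sqrt{rm}/k)=O(r^{-3/2})$. Apply Lemma 3 to the $V_\perp$-coordinates of the candidates. A good selection exists with probability $1-o(1)$. Choose one uniformly, and let its columns form $\Phi_2$. Since
$$W'P_\Phi^\perp W=\Psi^{1/2}\Big(I-\frac kM\Theta_S\Big)\Psi^{1/2},$$
we obtain
$$\Big\|\frac{W'P_\Phi^\perp W}{M-k}-H_0\Big\|\le m^{-3r}.\tag{14}$$

The selection could bias the unused candidates. We control this by the planting argument familiar from random constraint satisfaction [16]. Relative to Gaussian measure times counting measure on selections, the candidates and the chosen $S$ have density $1_{\{S\text{ good}\}}/\mathcal N$ on $\{\mathcal N>0\}$. The law with density $1_{\{S\text{ good}\}}/\mathbb E\mathcal N$ is within total variation distance
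$$\mathbb E\,|\mathcal N/\mathbb E\mathcal N-1|=o(1)$$
of this one. We work under the second law from now on. Under it, $S$ is uniform and only its own columns are conditioned. All columns outside $B=[\Phi\ W]$ are therefore standard Gaussian and independent of $B$.

*Step 2: selecting the signs.* Write $\Phi^\dagger W=(Y_1;Y_2)$. Block elimination gives
$$Y_2=\tilde\Phi_2^\dagger\tilde W,\qquad Y_1=\Phi_1^\dagger(W-\Phi_2Y_2).$$
Condition on $S$ and all $V_\perp$-coordinates. This fixes $Y_2$ and $\Sigma=I+Y_2'Y_2$. By (13), we may assume $\|\Sigma\|\le17$.

The $V$-coordinates have not been used. Hence $Y_1$ is distributed as $(\Phi_1'\Phi_1)^{-1/2}Z\Sigma^{1/2}$, where $Z\in\mathbb R^{k\times r}$ is standard Gaussian and independent of $\Phi_1$. We use the two representations of the matrix $t$ distribution [17]:
$$(\Phi_1'\Phi_1)^{-1/2}Z\ \overset{d}{=}\ Z\Omega^{-1/2}.$$
Here $\Omega$ is an $r\times r$ standard Wishart matrix with $m-k+r$ degrees of freedom, independent of $Z$. (Integrating out the Wishart matrix shows that both sides have density proportional to $\det(I+Y'Y)^{-(m+r)/2}$.) With probability $1-o(1)$, the eigenvalues of $\Omega$ lie in $[m/2,2m]$.

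By averaging over signs, there is $\sigma_2\in\{\pm1\}^k$ with
$$\|\Sigma^{-1/2}Y_2'\sigma_2\|\le\|Y_2\Sigma^{-1/2}\|_F\le\sqrt r.$$
The vector
$$t=\Omega^{1/2}\Sigma^{-1/2}(\mathbf 1+\eta h_0-Y_2'\sigma_2)$$
is independent of $Z$ and has norm $O(\sqrt{rm})$. Also $\|\Sigma^{1/2}\Omega^{-1/2}\|\le1$ for large $m$. Lemma 4 therefore shows that, with probability $1-o(1)$, some $\sigma=(\sigma_1;\sigma_2)$ satisfies
$$\|(\Phi^\dagger W)'\sigma-\mathbf 1-\eta h_0\|\le m^{-3r}.\tag{15}$$
Choose such a $\sigma$ as a function of $B$ alone.

*Step 3: the other columns.* Condition on $B$. For a column $a$ outside $B$, the variable $\langle B^\dagger a,(\sigma;\mathbf 1)\rangle$ is centered Gaussian, with variance $O(k/m)=O(m^{-1/4})$ by (13). Moreover, $\|B^\dagger a\|\le4$ whenever $\|a\|\le2\sqrt m$. Thus (11) fails with probability at most $e^{-cm^{1/4}}$ for some $c>0$. As $n\le\exp(m^{1/5})$, it holds for all these columns with probability $1-o(1)$.

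Rescaling $A$ by $(M-k)^{-1/2}$ changes neither $N(A,x)$ nor (11) nor (15). Since $m^{-3r}\le\eta(\eta/4)^r$ for large $m$, (14) and (15) give (6) for the rescaled matrix with $D=I$. Proposition 3 supplies a signal with at most $2k+r\le3m^{1/2+2\epsilon}$ nonzero entries and at least $2^r$ steps. ∎

## IV. Discussions

We close with three comments on the results.

First, the bounds identify three regimes. The homotopy takes at most $K$ steps below the OLS threshold $1/\sqrt{K+1}$, and $O(K)$ steps at any fixed multiple of it. Its worst case remains polynomial while $\delta=O(\sqrt{\log K/K})$, and is superpolynomial beyond that. We have not determined the best constant in front of $\delta^2K$. The upper bound is proved only for exactly sparse signals and noiseless samples.

Second, the signal in Theorem 3 depends on the matrix. The theorem is consistent with the experiments of [3], where the two are drawn independently, and with the smoothed bound of [6]. It shows that such behavior does not extend to all signals at once, although recovery itself does.

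Finally, the inequalities that produce the $2^r$ supports are strict. They survive small perturbations of $A$ and $x$, so the lower bounds do not depend on ties. The permitted perturbations in our construction are exponentially small, and so are many of the coefficients along the path. The results therefore concern exact path following. They place no such lower bound on approximate homotopy methods or on other solvers for $\ell_1$ minimization.

## Appendix A. Proof of Lemma 1

The principal submatrix of $E$ on $U$ has norm at most $\delta$. Hence
$$\sum_{j\in U}\big[(g_j-v_j)^2-\delta^2v_j^2\big]\le0.$$
If $g_jv_j\le0$, the $j$th term is at least $g_j^2$. In every case it equals
$$(1-\delta^2)\Big(v_j-\frac{g_j}{1-\delta^2}\Big)^2-\gamma g_j^2,$$
which is at least $-\gamma g_j^2$. Summing these bounds proves the lemma. ∎

## Appendix B. Proof of Lemma 2

Put $a_{r+1}=0$ and $a_r=1/2$, and define
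$$a_{i-1}=\frac14\Big(2-\zeta_ia_i-\frac{\eta^2}4a_{i+1}\Big),\qquad i=r,\dots,2.$$
By induction, $a_1,\dots,a_r\in[3/16,3/4]$. Let
$$p_i^0=(\eta/4)^{i-1}\zeta_ia_i,\qquad\tau=\zeta_1a_1+\eta^2a_2/4.$$
Then $|\tau|<1$ and $\|p^0\|<1$. The recursion says exactly that
$$p^0+L|p^0|=b+\tau e_1.$$
The left side equals $(I+L)p_+^0-(I-L)p_-^0$. Hence $H_0p_+^0-p_-^0=f+\tau h_0$.

Let $\Pi$ be the coordinate projection onto $\{i:\zeta_i=1\}$. Since $\|H-I\|\le1/2$, the system
$$(I+(H-I)\Pi)\,p=f+\tau h$$
has a unique solution. Subtracting the equation for $p^0$ gives
$$(I+(H-I)\Pi)(p-p^0)=\tau(h-h_0)-(H-H_0)\Pi p^0.$$
Therefore
$$\|p-p^0\|\le4(\eta/4)^r\le\tfrac1{16}(\eta/4)^{r-1}<\min_i|p_i^0|.$$
So $\operatorname{sgn}(p)=\zeta$ and $\|p\|\le2$. For this sign vector the system is (7). ∎

## Appendix C. Proof of Lemma 3

Fix a selection. Apply Gram–Schmidt to its vectors, and complete the result to a uniformly random orthonormal basis $o_1,\dots,o_M$. Put $g_i=\sqrt M\,Q'o_i$. Then $k\Theta_S=\sum_{i\le k}g_ig_i'$. The $g_i$ are distributed as $M$ independent standard Gaussian vectors in $\mathbb R^r$ conditioned on $\sum_{i\le M}g_ig_i'=MI$. Let $\mathsf p$ be the probability that the selection is good. For large $m$, goodness implies $\|\Theta_S-I\|\le1/r$.

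*One selection.* The standard Wishart density with $d$ degrees of freedom is
$$w_d(X)=\frac{\det(X)^{(d-r-1)/2}e^{-\operatorname{tr}X/2}}{2^{dr/2}\,\Gamma_r(d/2)},$$
where $\Gamma_r$ is the multivariate gamma function. For $2r\le d\le m$ and $\|\Xi-I\|\le1/2$, Stirling's formula gives
$$\log w_d(d\Xi)=-\frac d2(\operatorname{tr}\Xi-r-\log\det\Xi)+O(r^2\log m).$$
The expression in parentheses lies between $0$ and $\|\Xi-I\|_F^2$. Hence, when $\|\Theta-I\|\le1/r$, the density of $k\Theta_S$ at $k\Theta$ satisfies
$$\frac{w_k(k\Theta)\,w_{M-k}(MI-k\Theta)}{w_M(MI)}\ge\exp\big(-O(k/r+r^2\log m)\big).$$
The good set has volume at least $\exp(-O(r^3\log m))$, and $r^3\log m=o(k/r)$. Thus
$$\mathsf p\ge e^{-O(k/r)}.\tag{16}$$

*Two selections.* Let $\mathsf p_j$ be the probability that two selections sharing exactly $j$ vectors are both good. We claim that
$$\mathsf p_j\le e^{C_1j}\,\mathsf p^2\tag{17}$$
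for an absolute constant $C_1$. For $j=0$ this is independence. For $j\ge k/r$ it follows from $\mathsf p_j\le\mathsf p$ and (16).

Assume $1\le j<k/r$. Order the shared vectors first, and let $X\in\mathbb R^{j\times r}$ have rows $g_1',\dots,g_j'$. By rotation invariance, the conditional law of $\Theta_S$ given the shared vectors depends only on $X$. So
$$\mathsf p_j=\mathbb E\big[\mathbb P(S\text{ good}\mid X)^2\big].$$

For $d\ge j+r$, a $j\times r$ block of a uniformly random $d\times d$ orthogonal matrix, multiplied by $\sqrt d$, has density [18, Ch. 7]
$$\psi_d(X)=c_d\,(2\pi)^{-jr/2}\det(I-X'X/d)^{(d-j-r-1)/2}\quad\text{on }\{X'X\prec dI\},$$
where
$$c_d=\Big(\frac2d\Big)^{jr/2}\prod_{i=0}^{r-1}\frac{\Gamma((d-i)/2)}{\Gamma((d-i-j)/2)}\le1.$$
The inequality uses $\Gamma(a)\le\sqrt a\,\Gamma(a-\tfrac12)$.

The unconditional density of $X$ is $\psi_M$. The law of the matrix with rows $g_1',\dots,g_k'$ is invariant under left rotations. Therefore the density of $X$ given $\Theta_S=\Theta$ is
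$$\psi^\Theta(X)=\det(\Theta)^{-j/2}\,\psi_k(X\Theta^{-1/2}).$$
Bayes' formula and Jensen's inequality yield
$$\frac{\mathsf p_j}{\mathsf p^2}\le\sup_{\|\Theta-I\|\le1/r}\int\frac{(\psi^\Theta)^2}{\psi_M}\,\mathrm dX.\tag{18}$$

We compare both densities with Gaussians, as in [19]. For $d\in\{k,M\}$ we have $(j+r+1)/d\le2/r$, so
$$\psi_d(X)\le c_d(2\pi)^{-jr/2}e^{-(1-2/r)\|X\|_F^2/2}.$$
Integrating this for $d=M$ gives $c_M\ge(1-2/r)^{jr/2}=e^{-O(j)}$. For $d=k$ it gives
$$\psi^\Theta(X)\le e^{O(j)}(2\pi)^{-jr/2}e^{-(1-3/r)\|X\|_F^2/2}.$$
On the support of $\psi^\Theta$ we have $X'X\preceq2kI\preceq(M/r)I$. Since $\log(1-a)\ge-a-a^2$ for $0\le a\le1/2$, it follows that on this support
$$\psi_M(X)\ge e^{-O(j)}(2\pi)^{-jr/2}e^{-(1+1/r)\|X\|_F^2/2}.$$
The integral in (18) is thus at most $e^{O(j)}(1-7/r)^{-jr/2}=e^{O(j)}$. This proves (17).

Finally, the overlap of two independent uniform selections is binomial with parameters $k$ and $1/q$. Hence
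$$\frac{\mathbb E\mathcal N^2}{(\mathbb E\mathcal N)^2}\le\Big(1+\frac{e^{C_1}-1}q\Big)^k=1+O(1/r).\qquad∎$$

## Appendix D. Proof of Lemma 4

Let $z_1,\dots,z_k$ be the rows of $Z$. We first approach $t$ coarsely. Put $\ell=\lfloor\|t\|\sqrt{\pi/2}\rfloor=o(k)$, and choose $\sigma_i=\operatorname{sgn}\langle z_i,t\rangle$ for $i\le\ell$. The sum $\sum_{i\le\ell}\sigma_iz_i$ has mean within distance one of $t$ and total variance at most $\ell r$. The remainder $t_1=t-\sum_{i\le\ell}\sigma_iz_i$ therefore satisfies
$$\mathbb E\|t_1\|^2\le1+\ell r=O(r^{3/2}\sqrt m)=o(k).$$
Put $k_1=k-\ell\ge k/2$. With probability $1-o(1)$ we have $\|t_1\|\le\sqrt{k_1}$. Condition on such a $t_1$.

The rest is a second-moment argument of the kind used for Gaussian vector balancing [20]. Random choice and Hoeffding's inequality give a set $\mathcal C\subset\{\pm1\}^{k_1}$ with
$$|\mathcal C|=\lfloor e^{k_1/(5r^2)}\rfloor\ge\lfloor e^{\sqrt m/10}\rfloor$$
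whose distinct elements have inner products at most $k_1/r$ in magnitude. For $\sigma\in\mathcal C$, the vector $X_\sigma=k_1^{-1/2}\sum_{i>\ell}\sigma_iz_i$ is standard Gaussian. Let $\mathcal B$ be the ball with center $t_1/\sqrt{k_1}$ and radius $m^{-3r}/\sqrt{k_1}$. It lies within distance two of the origin, so
$$\mathsf p:=\mathbb P(X_\sigma\in\mathcal B)\ge e^{-O(r^2\log m)},\qquad|\mathcal C|\,\mathsf p\to\infty.$$

Two distinct elements of $\mathcal C$ give Gaussian vectors with cross-covariance $\omega I$, where $|\omega|\le1/r$. At $(a,b)\in\mathcal B\times\mathcal B$, their joint density divided by the product of the marginal densities is at most
$$(1-\omega^2)^{-r/2}\exp\Big(\frac{|\omega|\,\|a\|\,\|b\|}{1-\omega^2}\Big)=1+O(1/r).$$
By Chebyshev's inequality, the probability that no $X_\sigma$ lies in $\mathcal B$ is at most $(|\mathcal C|\mathsf p)^{-1}+O(1/r)=o(1)$. ∎
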